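\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes,aps,amsmath]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact criterion for amplitude death under strong direct and environmental coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusive coupling combined with feedback through a damped environment has been proposed as a way to bring any synchronizable systems to rest. We show that synchronizability is neither sufficient nor necessary, and we find the condition that replaces it. For generic dissipative units of any dimension, identical or not, on any connected undirected network, strong coupling to a sufficiently damped environment drives every trajectory to a steady state if and only if no unit has a periodic orbit when its coupled variables are held at zero. We count the steady states and determine their stability. The required damping is the maximum of a describing function, and this threshold is exact for a class that contains the Lorenz and Hindmarsh-Rose models. We also give a polynomial oscillator that synchronizes at every positive coupling strength, although no environment acting on the coupled variable can stop it.
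\end{abstract}

\maketitle

\section{INTRODUCTION}

Interaction between oscillators can remove their oscillations altogether. This effect, amplitude death, occurs in chemical, optical and neuronal systems, where it can be either a means of control or a malfunction \cite{Sax12,Kos13,Zou21}. We use the term for convergence to any steady state, so it includes the inhomogeneous states often called oscillation death.

Frequency mismatch \cite{Aro90}, delay \cite{Red98}, conjugate coupling \cite{Kar07} and dynamic coupling \cite{Kon03} each cause death in suitable systems. Resmi, Ambika and Amritkar \cite{Res11} proposed a mechanism meant to work for all synchronizable systems. The units are coupled diffusively, and also through a common overdamped environment. Their evidence consisted of simulations, a physical argument, and a linear analysis in which the Jacobian is replaced by an effective constant. That analysis was extended to networks in Ref.~\cite{Res12}. Ghosh and Banerjee \cite{Gho14} computed the local bifurcations for pairs of Landau-Stuart and van der Pol oscillators, and found several coexisting steady states. These studies do not decide which systems the mechanism can stop, or from which initial conditions.

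In this work we answer both questions for dissipative systems at strong coupling. The deciding object is the \emph{clamped unit}, obtained by holding the coupled variables at zero. If its only recurrent motions are hyperbolic equilibria, every trajectory of the network comes to rest. If it has a hyperbolic periodic orbit, some trajectories never do. Generically one of these two cases holds. We also identify a quantity that takes the place of the effective constant of Ref.~\cite{Res11}, and we disprove the proposed generality by counterexamples that hold at all coupling strengths.

The clamped unit is known in control theory as the zero dynamics, whose stability underlies high-gain stabilization \cite{Byr91}. Reduction of strongly coupled networks goes back to Hale \cite{Hal97} and was developed in Refs.~\cite{Pan17,Lee20}. Those reductions rely on fast variables that relax rapidly. Here, at fixed damping, the fast motion is a rotation, and it has to be averaged. The persistence of gradient-like dynamics under regular perturbations is also known \cite{Car09}. We combine these ideas with estimates that are uniform in the coupling constants, Conley's index \cite{Con78}, and Pugh's density theorem \cite{Pug67}.

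\section{Amplitude death via direct and indirect coupling}

We split the state of unit $j=1,\dots,N$ into coupled variables $u_j\in\mathbb R^p$ and internal variables $v_j\in\mathbb R^{q_j}$. With an environment $y\in\mathbb R^p$, the equations are
\begin{eqnarray}
\dot u_j&=&f_j(u_j,v_j)-\varepsilon_d\sum_l L_{jl}u_l+\varepsilon_e y,\nonumber\\
\dot v_j&=&g_j(u_j,v_j),\label{model}\\
\dot y&=&-\kappa y-\varepsilon_e U,\qquad U=\frac1N\sum_j u_j.\nonumber
\end{eqnarray}
The functions $f_j,g_j$ are $C^1$, and $\kappa>0$. The matrix $L$ is the Laplacian of a connected, undirected, weighted graph, with smallest nonzero eigenvalue $\lambda$. For $p=1$ this is the scheme of Refs.~\cite{Res11,Res12} with one coupled component. We write
\[
d=\varepsilon_d\lambda,\qquad k=\varepsilon_e^2/\kappa .
\]
Conditions on $d$ are void when $N=1$.

We call the units \emph{dissipative} if there are $\alpha,R>0$ and positive definite quadratic functions $W_j(v)$, centered at arbitrary points, such that everywhere
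\begin{equation}
u\cdot f_j+\nabla W_j\cdot g_j<\alpha\,(R-|u|^2-W_j).
\label{diss}
\end{equation}
This is a form of semipassivity \cite{Pog99}.

The clamped unit is
\begin{equation}
\dot v=g_j(0,v).
\label{clamp}
\end{equation}
An \emph{entire orbit} is a solution that is defined and bounded for all $t\in\mathbb R$. By Eq.~(\ref{diss}), the clamped field points strictly into the ellipsoid $D_j=\{W_j\le R\}$, and its entire orbits lie in the interior of $D_j$. We call a clamped unit \emph{quiescent} if
\begin{itemize}
\item its equilibria are hyperbolic, and hence finite in number,
\item every entire orbit tends to an equilibrium in each time direction, and
\item there is no homoclinic orbit or heteroclinic cycle.
\end{itemize}
We call it \emph{oscillatory} if it has a hyperbolic periodic orbit.

Next we define the damping threshold. Let
\[
F(U,v)=\frac1N\sum_j f_j(U,v_j),\quad \bar W=\frac1N\sum_jW_j(v_j).
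\]
For $Z\in\mathbb C^p$ put $Z_\theta={\rm Re}(e^{-i\theta}Z)$, and let $\langle\cdot\rangle$ be the average over $\theta\in[0,2\pi]$. Then $\langle|Z_\theta|^2\rangle=|Z|^2/2$. With $\mathcal B=\{(Z,v):|Z|^2\le2R,\ \bar W\le R\}$, set
\begin{equation}
\mu=\sup_{\mathcal B,\ Z\ne0}\frac{\langle Z_\theta\cdot F(Z_\theta,v)\rangle}{\langle|Z_\theta|^2\rangle},\quad \mu_+=\max(\mu,0).
\label{mu}
\end{equation}
The quotient is the gain of $F$ for a harmonic input, that is, its describing function \cite{Gel68}. Since $\langle Z_\theta\rangle=0$, we may subtract $F(0,v)$ in the numerator, so $\mu$ is finite. Letting a real $Z$ tend to zero gives
\begin{equation}
\xi\cdot\partial_UF(0,v)\,\xi\le\mu|\xi|^2\quad\text{for }\bar W\le R,\ \xi\in\mathbb R^p.
\label{muloc}
\end{equation}

\begin{theorem}\label{main}
Let the units be dissipative and let $\delta>0$. There is a constant $K$, depending on the $N$ units and on $\delta$ but not on the graph, such that the following statements hold whenever
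\begin{equation}
\kappa\ge\mu_++\delta,\qquad \varepsilon_e^2\ge K\kappa,\qquad \varepsilon_d\lambda\ge K.
\label{strong}
\end{equation}

(a) Suppose that all clamped equilibria are hyperbolic. Then the steady states of Eq.~(\ref{model}) correspond one to one to the lists $v^*=(v_1^*,\dots,v_N^*)$ of clamped equilibria. Each is hyperbolic, and its unstable dimension is the sum of those of the $v_j^*$. In particular, a stable steady state exists if and only if every clamped unit has a stable equilibrium.

(b) If all clamped units are quiescent, every trajectory converges exponentially to a steady state, and almost every trajectory converges to a stable one.

(c) If some clamped unit is oscillatory, there is a trajectory that stays away from all steady states for all time.
\end{theorem}

\begin{corollary}\label{generic}
Among dissipative units, those whose clamped unit is quiescent or oscillatory form a $C^1$-open and dense set. For such units, under the conditions (\ref{strong}), every trajectory comes to rest if and only if no clamped unit has a periodic orbit.
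\end{corollary}

The conditions (\ref{strong}) have the same form as the approximate conditions $\kappa>\mu$, $\varepsilon_e^2>\mu\kappa$, $2\varepsilon_d>\mu$ of Ref.~\cite{Res11}. The first of them cannot be improved.

\begin{theorem}\label{sharp}
Let the units be dissipative, with $p=1$ and $f_j=\phi_j(u)+h_j(v)$. Let $\phi$ be the mean of the $\phi_j$. Then $\mu$ is the supremum over $0<A\le\sqrt{2R}$ of
\begin{equation}
m(A)=\frac1{\pi A}\int_0^{2\pi}\phi(A\cos\theta)\cos\theta\,d\theta .
\label{df}
\end{equation}
If $0<\kappa<\mu$, then for all large $d$ and $k$ a nonempty open set of trajectories never comes to rest.
\end{theorem}

Theorem~\ref{main} also applies when $\varepsilon_d\ge0$ is fixed and only the environmental coupling is strong. Put $w_j=u_j-U$. The whole network is then a single unit with coupled variable $U$ and internal variables $(w,v)$. It satisfies Eq.~(\ref{diss}) with $W=\bar W+\sum_j|w_j|^2/(2N)$. The theorem holds with $N=1$, with the value of $\mu$ for this unit, and with the network constrained to $U=0$ as the clamped unit.

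\section{Global stability analysis}

We use a homotopy with parameter $\tau\in[0,1]$. The \emph{$\tau$-system} is Eq.~(\ref{model}) with $f_j$ replaced by $\tau f_j$, and $g_j(u,v)$ replaced by $g_j(\tau u,v)$. At $\tau=0$ it is the product of the clamped units and an asymptotically stable linear system for $(u,y)$.

A \emph{strong sequence} is a sequence of graphs and parameters with $\kappa\ge\mu_++\delta$, $d\to\infty$ and $k\to\infty$. Along it, $\varepsilon_e^2\ge k\delta\to\infty$. A statement holds under the conditions (\ref{strong}) for some $K$ unless it fails along a strong sequence. We omit the sequence index and pass to subsequences freely.

\subsection{Suppression of the coupled variables}

Consider the energy
\[
E=\frac1{2N}\sum_j|u_j|^2+\bar W+\frac12|y|^2 .
\]
Along Eq.~(\ref{model}) the terms containing $\varepsilon_e$ cancel in $\dot E$, and the term containing $\varepsilon_d$ is nonpositive. Hence
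\begin{equation}
\dot E\le\alpha R-\min(\alpha,2\kappa)\,E .
\label{energy}
\end{equation}
All solutions are therefore bounded in forward time. For $\kappa\ge\delta$, all entire orbits lie in one compact set that does not depend on the couplings or the graph.

On any fixed compact set, the deviations $w_j=u_j-U$ in the $\tau$-system satisfy
\begin{equation}
\tfrac12\tfrac{d}{dt}|w|^2\le M|w|-d\,|w|^2,
\label{wbound}
\end{equation}
where $M$ bounds the Euclidean norm of $(f_1,\dots,f_N)$.

Let $\zeta=U+iy$, $Z=e^{i\varepsilon_et}\zeta$ and $\bar f=N^{-1}\sum_jf_j(u_j,v_j)$. Then
\begin{equation}
\dot Z=e^{i\varepsilon_et}(\tau\bar f-i\kappa y),\qquad \zeta=e^{-i\varepsilon_et}Z .
\label{rot}
\end{equation}
Suppose that $\varepsilon_e\to\infty$ while $\kappa$ and $\tau$ converge. Take solutions on a common time interval that stay in a fixed compact set, with $w\to0$ uniformly. The functions $(Z,v)$ are uniformly Lipschitz, so a subsequence converges locally uniformly. For a continuous function $H(\theta,Z,v)$ that is $2\pi$-periodic in $\theta$, the integral of $H(\varepsilon_et,Z,v)$ over a bounded interval then converges to that of $\langle H\rangle$. This follows by approximating the limit of $(Z,v)$ by step functions. The limit therefore solves the averaged system
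\begin{eqnarray}
\dot Z&=&-\tfrac12\kappa Z+\tau\langle e^{i\theta}F(Z_\theta,v)\rangle,\nonumber\\
\dot v_j&=&\langle g_j(\tau Z_\theta,v_j)\rangle .
\label{avg}
\end{eqnarray}
In particular,
\begin{equation}
\tfrac{d}{dt}|Z|^2=-\kappa|Z|^2+2\tau\langle Z_\theta\cdot F(Z_\theta,v)\rangle .
\label{amp}
\end{equation}

\begin{lemma}\label{small}
Along a strong sequence, $u\to0$ and $y\to0$ uniformly on

(i) all entire orbits of Eq.~(\ref{model}), and

(ii) all entire orbits of the $\tau$-systems that stay in a fixed compact set on which $(\zeta,v)\in\mathcal B$.
\end{lemma}

\emph{Proof.} In both cases the orbits lie in a fixed compact set, so Eq.~(\ref{wbound}) gives $|w|\le M/d$. Suppose that $\zeta$ does not tend to zero uniformly. After a shift of time, $|\zeta(0)|$ is bounded away from zero.

First let $\kappa\to\infty$. Put $\gamma=\frac14\min(\kappa,k)$, so that $\gamma\to\infty$ and $\gamma\le\varepsilon_e/4$. The function
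\[
V=\tfrac12|\zeta|^2+(\gamma/\varepsilon_e)\,U\cdot y
\]
lies between $\frac38|\zeta|^2$ and $\frac58|\zeta|^2$, and
\begin{eqnarray*}
\dot V&=&\tau\bar f\cdot\Big(U+\frac{\gamma}{\varepsilon_e}y\Big)-(\kappa-\gamma)|y|^2\\
&&-\gamma|U|^2-\frac{\gamma\kappa}{\varepsilon_e}U\cdot y .
\end{eqnarray*}
The last term is at most $\frac\kappa2|y|^2+\frac{\gamma^2}{2k}|U|^2$, and $\frac{\gamma^2}{2k}\le\frac\gamma8$. Thus
\[
\dot V\le2M|\zeta|-\tfrac78\gamma|\zeta|^2 .
\]
On an entire orbit this gives $|\zeta|=O(1/\gamma)$, a contradiction.

Now let $\kappa$ have a finite limit. We obtain an entire orbit of Eq.~(\ref{avg}) with $Z(0)\ne0$. In case (ii) it lies in $\mathcal B$ by assumption. In case (i) we have $\tau=1$, and averaging Eq.~(\ref{diss}) shows that $\mathcal E=\frac12|Z|^2+\bar W$ satisfies $\dot{\mathcal E}\le\alpha(R-\mathcal E)$. Hence $\mathcal E\le R$, and the orbit again lies in $\mathcal B$. Equations (\ref{mu}) and (\ref{amp}) now give
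\[
\tfrac{d}{dt}|Z|^2\le(\mu_+-\kappa)|Z|^2\le-\delta|Z|^2 .
\]
Boundedness as $t\to-\infty$ forces $Z\equiv0$, a contradiction. $\square$

\subsection{Steady states and their stability}

Let $v^*$ be a list of hyperbolic clamped equilibria. Let $P^*$ be the point $u=0$, $v=v^*$, $y=0$, and let $J_\tau$ be the Jacobian matrix of the $\tau$-system at $P^*$. The entries of $J_\tau$ grow with the couplings, but its resolvent on the imaginary axis stays bounded.

\begin{lemma}\label{res}
There are constants $C$ and $K$ such that, under the conditions (\ref{strong}), $\|(i\omega-J_\tau)^{-1}\|\le C$ for all real $\omega$ and all $\tau\in[0,1]$.
\end{lemma}

\emph{Proof.} Otherwise there are a strong sequence and complex unit vectors $\xi$ with $(i\omega-J_\tau)\xi\to0$. Within this proof, $(w,U,y,v)$ denote the components of $\xi$.

The $w$ equation reads $(i\omega+\varepsilon_dL)w=O(1)$. The real part of its scalar product with $w$ gives $|w|=O(1/d)$. The other equations are
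\begin{eqnarray}
i\omega U-\varepsilon_ey&=&\tau\,\partial_UF(0,v^*)U+O(|v|)+o(1),\qquad\label{e1}\\
(i\omega+\kappa)y+\varepsilon_eU&=&o(1),\label{e2}\\
(i\omega-G)v&=&O(|U|)+o(1),\label{e3}
\end{eqnarray}
where $G={\rm diag}\,\partial_vg_j(0,v_j^*)$ has no imaginary eigenvalue.

Take the scalar products of Eq.~(\ref{e1}) with $U$ and of Eq.~(\ref{e2}) with $y$, and add the real parts. The terms in $\omega$ and $\varepsilon_e$ drop out. By Eq.~(\ref{muloc}),
\begin{equation}
\kappa|y|^2\le\mu_+|U|^2+O(|v|)+o(1).
\label{e4}
\end{equation}
Thus $\kappa|y|=O(\sqrt\kappa)=o(\varepsilon_e)$. Equations (\ref{e1}) and (\ref{e2}) then give
\[
|\omega||U|\le\varepsilon_e|y|+O(1),\qquad \varepsilon_e|U|\le|\omega||y|+o(\varepsilon_e).
\]
Adding these and dividing by $|\omega|+\varepsilon_e$, we find
\begin{equation}
|U|\le|y|+o(1).
\label{e5}
\end{equation}

If $\omega$ stays bounded, Eq.~(\ref{e1}) gives $y\to0$. Then Eq.~(\ref{e5}) gives $U\to0$, and Eq.~(\ref{e3}) gives $v\to0$.

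If $|\omega|\to\infty$, Eq.~(\ref{e3}) gives $v\to0$. Then Eqs.~(\ref{e4}) and (\ref{e5}) give $(\kappa-\mu_+)|y|^2\le o(1)$, so $y\to0$ and $U\to0$.

Both cases contradict $|\xi|=1$. $\square$

\medskip
\emph{Proof of Theorem~\ref{main}(a).} There are finitely many points $P^*$. Around them choose disjoint closed balls on which the Jacobian of Eq.~(\ref{model}) differs from $J_1$ by at most $1/(2C)$. The coupling terms are linear, so the radii can be chosen independently of the couplings.

Each ball contains a steady state when $K$ is large. Indeed, steady states satisfy $y=-\varepsilon_eU/\kappa$, $g_j(u_j,v_j)=0$ and
\begin{equation}
u=(\varepsilon_dL+k\Pi)^{-1}f(u,v),
\label{fp}
\end{equation}
where $\Pi$ is the orthogonal projection onto uniform vectors. The inverse has norm at most $1/K$. The implicit function theorem gives $v_j=\psi_j(u_j)$ near $(0,v_j^*)$, and Eq.~(\ref{fp}) becomes a contraction on a small ball. Its solution has $u=O(1/K)$ and $U=O(1/k)$, so $y=O(1/\varepsilon_e)$.

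This steady state is the only entire orbit in its ball. The difference $\xi$ of two such orbits satisfies $\dot\xi=[J_1+\Delta(t)]\xi$ with $\|\Delta\|\le1/(2C)$. For $\sigma>0$, the function $\xi_\sigma=e^{-\sigma|t|}\xi$ and its derivative are square integrable, and
\[
\dot\xi_\sigma-J_1\xi_\sigma=(\Delta-\sigma\,{\rm sgn}\,t)\,\xi_\sigma .
\]
Plancherel's theorem and Lemma~\ref{res} give $\|\xi_\sigma\|_2\le(\frac12+C\sigma)\|\xi_\sigma\|_2$. Taking $\sigma<1/(2C)$ shows that $\xi=0$.

By Lemma~\ref{res}, no eigenvalue meets the imaginary axis as we pass from $J_0$ to $J_1$ through $J_\tau$, and then along a straight line to the Jacobian at the steady state. The steady state is therefore hyperbolic. Its unstable dimension is that of $J_0$, which is that of $G$.

Finally, Lemma~\ref{small} shows that $u$ and $y$ tend to zero at all steady states along a strong sequence. Since $g_j(u_j,v_j)=0$ and $v_j$ is bounded, $v_j$ approaches a clamped equilibrium. For large $K$ there is thus no steady state outside the balls. $\square$

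\subsection{Convergence of all trajectories}

An $(\eta,T)$-chain is a finite sequence of orbit segments of duration at least $T$, with a jump smaller than $\eta$ between consecutive segments. A point is chain recurrent if it lies on a closed $(\eta,T)$-chain for all $\eta,T>0$. We use two standard facts \cite{Con78,Mis95}.
\begin{itemize}
\item The $\omega$-limit set of a bounded orbit is compact, connected and invariant, and the flow restricted to it is chain recurrent.
\item Suppose that a compact invariant set consists of finitely many equilibria and orbits connecting them, without cycles. Then these equilibria are its only chain recurrent points.
\end{itemize}

\emph{Proof of Theorem~\ref{main}(b).} We claim that for large $K$ every $\omega$-limit set lies in one of the balls constructed above. If not, there is a strong sequence with $\omega$-limit sets $\Omega$, none of which lies in a ball.

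By Lemma~\ref{small}, $u$ and $y$ tend to zero uniformly on $\Omega$. The projection of $\Omega$ onto $v_j$ converges, in the Hausdorff metric, to a compact connected set $S_j$. By Gronwall's inequality, projected orbits in $\Omega$ approach clamped orbits uniformly on bounded time intervals. So $S_j$ is invariant under Eq.~(\ref{clamp}).

Fix $\eta$ and $T$. Each point of $\Omega$ lies on a closed $(\eta,T)$-chain in $\Omega$, and we may subdivide it so that all durations lie in $[T,2T]$. Project this chain, and replace the starting point of each segment by a nearest point of $S_j$. This gives a closed $(\eta+o(1),T)$-chain of the clamped unit in $S_j$. Hence every point of $S_j$ is chain recurrent.

The clamped unit is quiescent and $S_j$ is connected, so $S_j$ is a single equilibrium. Thus $\Omega$ shrinks to a point $P^*$, a contradiction.

An $\omega$-limit set consists of entire orbits, so it equals the steady state in its ball. Hyperbolicity makes the convergence exponential. The trajectories that converge to unstable steady states fill finitely many stable manifolds of positive codimension, and these have measure zero. $\square$

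\subsection{Persistence of oscillations}

A compact set is isolating if no entire orbit contained in it touches its boundary. We use the following properties of the Conley index of such a set \cite{Con78,Mis02}.
\begin{itemize}
\item It is unchanged along a homotopy for which the set stays isolating.
\item It is trivial if the set contains no entire orbit, and nontrivial for an isolating neighborhood of a hyperbolic periodic orbit.
\item It is unchanged on taking the product with a ball around the origin of an asymptotically stable linear system, or with a ball into which a flow points strictly.
\end{itemize}

\emph{Proof of Theorem~\ref{main}(c).} Let the first clamped unit have a hyperbolic periodic orbit. Choose an isolating neighborhood $\mathcal N_1\subset D_1$ of this orbit on which $g_1(0,\cdot)\ne0$. Put
\[
\mathcal N=\{|w|^2+|\zeta|^2\le\eta^2\}\times\mathcal N_1\times D_2\times\dots\times D_N .
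\]
Take $\eta$ so small that $\eta^2\le2R$ and $g_1(u_1,v_1)\ne0$ on $\mathcal N$.

For large $K$, the set $\mathcal N$ is isolating for every $\tau$-system. Otherwise, along a strong sequence, there are entire orbits in $\mathcal N$ that touch its boundary at $t=0$. By Lemma~\ref{small}(ii) they have $w,\zeta\to0$, so the contact occurs in one of the $v_j$ factors. In the limit we obtain an entire clamped orbit in $\mathcal N_1$ or $D_j$ that touches the boundary, which is impossible.

At $\tau=0$ the system is a product, and the index of $\mathcal N$ is that of the periodic orbit. The index is therefore nontrivial at $\tau=1$ as well, so $\mathcal N$ contains an entire orbit of Eq.~(\ref{model}). The compact set $\mathcal N$ contains no steady state. $\square$

\subsection{Generic units}

\emph{Proof of Corollary~\ref{generic}.} Hyperbolic periodic orbits persist under $C^1$-small changes, so being oscillatory is an open property.

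Quiescence is also open. The chain recurrent set in $D_j$ is upper semicontinuous in the field \cite{Con78}. After a small change it therefore lies in small neighborhoods of the old equilibria, where the only entire orbits are the continued hyperbolic equilibria. Since limit sets and cycles are chain recurrent, the new field is quiescent.

For density we use the Kupka-Smale theorem and Pugh's general density theorem \cite{Pug67}. They state that, for a residual set of $C^1$ fields on a closed manifold, all equilibria and periodic orbits are hyperbolic, their invariant manifolds meet transversally, and their union is dense in the nonwandering set.

Extend the clamped field from $D_j$ to a sphere, and approximate it by such a field. If the new field has a periodic orbit in $D_j$, it is oscillatory. If not, its nonwandering set in $D_j$ consists of finitely many equilibria, so every entire orbit in $D_j$ converges in both time directions. By transversality the unstable dimension strictly decreases along each connection, which excludes cycles. The field is then quiescent.

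The approximation on $D_j$ is realized by a small, compactly supported change of $g_j$, which preserves the strict inequality (\ref{diss}). The last assertion of the corollary follows from Theorem~\ref{main}(b) and (c). $\square$

\subsection{The damping threshold}

\emph{Proof of Theorem~\ref{sharp}.} The terms $h_j(v_j)$ average to zero in Eq.~(\ref{mu}), which gives Eq.~(\ref{df}). For $A=|Z|$ and $\tau=1$, Eq.~(\ref{amp}) becomes
\begin{equation}
\dot A=\tfrac12[m(A)-\kappa]A .
\label{ampsep}
\end{equation}
Choose $A_0>0$ with $m(A_0)>\kappa$. Take initial data with
\[
A_0+1<|\zeta|<A_0+2,\quad |w|<1/d,\quad \bar W<R .
\]
By Eqs.~(\ref{energy}) and (\ref{wbound}), these solutions stay in a fixed compact set and have $|w|=O(1/d)$ for all $t\ge0$.

Suppose that, along a sequence with $d,k\to\infty$, one of them reaches $|\zeta|=A_0$. By Eq.~(\ref{rot}) the speed of $Z$ is uniformly bounded, so the first time at which this happens exceeds some fixed $T>0$. Shift that time to zero and pass to the limit on $[-T,0]$. We obtain a solution of Eq.~(\ref{ampsep}) with $A\ge A_0$ and $A(0)=A_0$. This contradicts $\dot A(0)>0$.

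Hence $|\zeta|>A_0$ for all $t\ge0$ when $d$ and $k$ are large. All steady states have $\zeta=O(1/\varepsilon_e)$ by Eqs.~(\ref{energy}) and (\ref{fp}), so these solutions cannot converge. $\square$

\medskip
Lemma~\ref{res} and the construction of steady states use $\mu$ only through Eq.~(\ref{muloc}). In the setting of Theorem~\ref{sharp} they therefore hold as soon as $\kappa>\max(\phi'(0),0)$. If this inequality holds with $\kappa<\mu$, and each clamped unit has a stable hyperbolic equilibrium, then a stable steady state coexists with sustained oscillations at strong coupling.

\section{Application to chaotic systems}

\subsection{Coupled R\"ossler systems}

The R\"ossler unit is
\[
\dot u=-v_1-v_2,\quad \dot v_1=u+av_1,\quad \dot v_2=b+v_2(u-c),
\]
with $a,b,c>0$. It is not dissipative in the sense of Eq.~(\ref{diss}). Its only clamped equilibrium is a saddle, which suggests that strong coupling destroys death. We can prove this with explicit bounds.

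The half-space $v_2>0$ is forward invariant. Consider any steady state of the network, homogeneous or not, at which $v_2$ has the value $z_j>0$ in unit $j$. Then $c-u_j=b/z_j$. A number $s\in[0,a)$ is an eigenvalue whenever the real symmetric matrix
\begin{eqnarray*}
H(s)&=&{\rm diag}\Big[s+\frac1{s-a}+\frac{z_j}{s+b/z_j}\Big]\\
&&+\,\varepsilon_dL+\frac{\varepsilon_e^2}{s+\kappa}\,\Pi
\end{eqnarray*}
is singular. Let $\lambda_{\max}$ be the largest eigenvalue of $L$. The largest eigenvalue of $H(0)$ exceeds $\max(\varepsilon_d\lambda_{\max},k)-1/a$, and that of $H(s)$ tends to $-\infty$ as $s\uparrow a$. By continuity, every such steady state is unstable if
\begin{equation}
\varepsilon_d\lambda_{\max}\ge1/a\quad\text{or}\quad\varepsilon_e^2\ge\kappa/a .
\end{equation}
For the pair studied in Ref.~\cite{Res11}, with $a=0.1$ and $\kappa=1$, death in this half-space is thus confined to $\varepsilon_d<5$ and $\varepsilon_e<\sqrt{10}$. The approximate analysis predicts no upper limits. Bounded regions of stability of the origin were found for periodic oscillators in Ref.~\cite{Gho14}.

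\subsection{Coupled Lorenz systems}

For the Lorenz unit,
\[
f=\sigma(v_1-u),\qquad g=(ru-v_1-uv_2,\ uv_1-bv_2),
\]
with $\sigma,r,b>0$. Take $W=\frac12v_1^2+\frac12(v_2-r-\sigma)^2$. The left side of Eq.~(\ref{diss}) equals
\[
-\sigma u^2-v_1^2-bv_2(v_2-r-\sigma),
\]
so the unit is dissipative. Equation (\ref{df}) gives $\mu<0$, and the clamped unit is $\dot v_1=-v_1$, $\dot v_2=-bv_2$.

Hence, for \emph{every} $\kappa>0$, strong coupling drives all trajectories of a Lorenz network to the origin. The parameters $\sigma,r,b$ may differ arbitrarily between units.

\section{Amplitude death in other cases}

\subsection{Periodic systems}

The Landau-Stuart unit has
\begin{eqnarray*}
f&=&(1-u^2-v^2)u-\omega v,\\
g&=&(1-u^2-v^2)v+\omega u .
\end{eqnarray*}
It is dissipative with $W=v^2/2$. The quotient in Eq.~(\ref{mu}) is $1-N^{-1}\sum_jv_j^2-\frac34|Z|^2$, so $\mu=1$. The clamped unit is $\dot v=v-v^3$.

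For $\kappa>1$ and strong coupling, a network of $N$ such units with arbitrary frequencies therefore has exactly $3^N$ steady states. Exactly $2^N$ of them are stable, and every trajectory comes to rest. For $N=2$ this agrees with the two homogeneous and two inhomogeneous stable states found in Ref.~\cite{Gho14}, and it shows that there is no other attractor at strong coupling.

\subsection{Hindmarsh-Rose neurons}

With diffusive coupling of the membrane potentials, the Hindmarsh-Rose unit has
\begin{eqnarray*}
f&=&v_1-u^3+au^2-v_2+I,\\
g&=&\big(1-bu^2-v_1,\ \rho[s(u+\chi)-v_2]\big),
\end{eqnarray*}
with $b,\rho,s>0$. Its semipassivity is known \cite{Ste09}. With $W=v_1^2/(4b^2)+v_2^2/(2\rho s)$, the left side of Eq.~(\ref{diss}) is at most
\[
-\frac{3u^4}4-\frac{v_1^2}{4b^2}-\frac{v_2^2}s+uv_1+au^3+Iu+\frac{v_1}{2b^2}+\chi v_2 ,
\]
so Eq.~(\ref{diss}) holds for small $\alpha$ and large $R$. The clamped unit is linear and stable.

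Here $m(A)=-\frac34A^2$ and $\mu=0$, although $\partial_uf$ reaches $a^2/3$. For every $\kappa>0$, strong coupling silences the network from all initial conditions, at a unique steady state.

\subsection{Synchronizable systems without death}

Let $u\in\mathbb R$ and $v=v_1+iv_2$, and consider the polynomial unit
\begin{eqnarray}
\dot u&=&-u+v_1-v_2,\nonumber\\
\dot v&=&(1-|v|^2)v+i(1+h+h^2)v,
\label{counter}
\end{eqnarray}
where $h=(v_1-u)v_2$. It is dissipative with $W=|v|^2/2$, and it has the periodic orbit $u=\cos t$, $v=e^{it}$.

\begin{theorem}
With direct coupling alone, the synchronous periodic orbit of the units (\ref{counter}) is exponentially orbitally stable on every connected graph and for every $\varepsilon_d>0$. Yet whatever input is added to the $u$ equation, a unit with $v(0)\ne0$ never comes to rest.
\end{theorem}

\emph{Proof.} We decompose the variational equation into Laplacian modes \cite{Pec98}. In each mode a term $-\nu\,\delta u$ is added to the equation for $\delta u$, where $\nu$ is $\varepsilon_d$ times an eigenvalue of $L$.

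The perturbation of $|v|$ decays as $e^{-2t}$ independently of the other variables, so we may set it to zero when computing the remaining Floquet multipliers. Let $\psi$ be the perturbation of $\arg v$, and put $\xi=\delta u+\psi\sin t$. Then $\delta h=-\xi\sin t$, and
\begin{eqnarray*}
\dot\xi&=&-(1+\nu+\sin^2t)\,\xi+\nu\psi\sin t,\\
\dot\psi&=&-\xi\sin t .
\end{eqnarray*}
For $\nu=0$, the variable $\xi$ decays exponentially and only the neutral phase shift remains. For $\nu>0$,
\[
\tfrac{d}{dt}(\xi^2+\nu\psi^2)=-2(1+\nu+\sin^2t)\,\xi^2 .
\]
If $\xi$ vanishes over a whole period, then so does $\psi$. The period map is therefore a strict contraction in the norm $(\xi^2+\nu\psi^2)^{1/2}$. This proves stability.

For any function $u(t)$ we have
\[
\tfrac{d}{dt}|v|=(1-|v|^2)|v|,\qquad \tfrac{d}{dt}\arg v=1+h+h^2\ge\tfrac34 .
\]
Thus $|v|\to1$ and the rotation never stops. $\square$

\medskip
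This example excludes death for every environment acting on $u$, of any dimension, linear or not. At strong coupling the failure is also robust. The only clamped equilibrium is a source, so by Theorem~\ref{main}(a) all $C^1$-close dissipative units also lack a stable steady state.

Even synchronization from \emph{all} initial conditions does not guarantee death in Eq.~(\ref{model}). Let $\phi(x)=2\tanh x-x$, let $z$ be complex, and take
\begin{eqnarray}
\dot u&=&\phi(u-c)-\xi,\qquad \dot\xi=u-c,\nonumber\\
\dot z&=&(\xi^2-c^2+i-|z|^2)z .
\label{counter2}
\end{eqnarray}
In the variables $x=u-c$ and $\xi$, the first line is a bounded perturbation of a stable linear system. Its only equilibrium is a source, so it has a periodic orbit. Its entire orbits satisfy $|\xi|\le\xi_0$, with $\xi_0$ independent of $c$. Choose $c>\xi_0$.

With direct coupling alone, the $(x_j,\xi_j)$ remain bounded for the same reason. Let $x^\perp$ and $\xi^\perp$ be their deviations from the network means. Since $\phi'\le1$,
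\[
\tfrac12\tfrac{d}{dt}\big(|x^\perp|^2+|\xi^\perp|^2\big)\le(1-d)|x^\perp|^2 .
\]
For $d>1$, LaSalle's principle gives $x^\perp,\xi^\perp\to0$. Then $\limsup|\xi_j|\le\xi_0$, so $z_j\to0$. Every trajectory therefore synchronizes.

With the environment, the only steady state has $u_j=c$, $\xi_j=-kc$ and $z_j=0$. If $k>1$, it is unstable in the variables $z_j$. Its uniform mode has the characteristic polynomial
\[
s^3+(\kappa-1)s^2+(1-\kappa+\varepsilon_e^2)s+\kappa .
\]
If no root had positive real part, both middle coefficients would be nonnegative and their product would be at least $\kappa$. For $k\le1$ the coefficient of $s$ is at most $1$, so this is impossible. The steady state is thus unstable for all $\varepsilon_d$, $\varepsilon_e$ and $\kappa$.

\subsection{Death without synchronizability}

Conversely, consider the dissipative unit
\[
\dot u=u-u^3,\qquad \dot v=(u^2-\tfrac12+i-|v|^2)v ,
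\]
which has stable cycles at $u=\pm1$, $|v|^2=\frac12$. The phase of each $v_j$ advances at unit rate whatever $u_j$ does. Phase differences are conserved, so no coupling through $u$ can synchronize these cycles.

However, the clamped unit has a globally attracting hyperbolic equilibrium, and $m(A)=1-\frac34A^2$. At strong coupling, all trajectories come to rest if $\kappa>1$, and some do not if $\kappa<1$.

\subsection{Dimension of the environment}

Consider dissipative units of dimension $n$, under the conditions (\ref{strong}). If $p=n$, there are no internal variables, and every network has a single globally attracting steady state. This holds however many positive Lyapunov exponents the units have.

If $p=n-1$, the clamped unit is scalar. It is quiescent as soon as its zeros are simple, so generically every trajectory comes to rest.

If $p=n-2\ge1$, death fails for an open set of units. To see this, append coupled variables obeying $\dot u=-u$ to Eq.~(\ref{counter}) and apply Theorem~\ref{main}(a). Thus $n-1$ is the smallest number of coupled variables that works for generic dissipative units of dimension $n\ge3$.

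\section{Discussion}

We have shown that, for dissipative units, death under strong direct and environmental coupling is decided by the clamped unit. Its equilibria give the steady states of the network and their stability. Generically, its periodic orbits are the only obstruction to death from all initial conditions. The damping needs only to exceed $\mu_+$, and Theorem~\ref{sharp} shows that this threshold is exact when the coupled and internal variables enter $f_j$ additively.

The results also show where the physical argument of Ref.~\cite{Res11} breaks down. Synchronizability is a property of perturbations around the motions of the isolated unit. The environment moves the state to $u\approx0$, and the internal dynamics there can be entirely different.

Several questions remain. The constant $K$ is obtained by compactness, so it is not explicit, and it may depend on $N$. The criterion does not exclude death in a bounded window of couplings, such as the one observed for R\"ossler systems. We have not treated the borderline case $\kappa=\mu$, or units with delay or external forcing.

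\end{document}
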